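\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Riesz summability for elliptic operators]{The exact order of almost everywhere Riesz summability for elliptic operators with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find the orders $\delta$ for which the Riesz means of every homogeneous elliptic operator with constant coefficients converge almost everywhere on $L^p$, where $1<p<2$ and the dimension $n$ is at least three. They are exactly the orders $\delta\ge (n-1)(1/p-1/2)$, both for Fourier integrals and for Fourier series. Two facts lead to this answer. For each single operator, Stein's classical index $(n-1)(1/p-1/2)$ can be lowered, with no assumption on convexity or curvature. On the other hand, no lower index works for all operators. As a consequence, the condition of Ashurov, Ahmedov and Rodzi for generalized localization cannot be improved.
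\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$. By an \textit{elliptic polynomial} we mean a real homogeneous polynomial $A$ on $\mathbb R^n$, of degree $m\ge 2$, such that
\begin{equation}\label{ell}
A(\xi)>0\quad\text{for all }\xi\neq0 .
\end{equation}
We study the spectral expansion of the operator $A(D)$. For $f\in L^p(\mathbb R^n)$, $1<p\le2$, its Riesz means of order $\delta\ge0$ and their maximal function are
\[
S^\delta_\lambda f(x):=\frac1{(2\pi)^n}\int_{A(\xi)<\lambda^m}\Big(1-\frac{A(\xi)}{\lambda^m}\Big)^{\delta}\hat f(\xi)e^{ix\cdot\xi}\,d\xi,
\qquad S^\delta_*f:=\sup_{\lambda>0}|S^\delta_\lambda f| .
\]
For $A(\xi)=|\xi|^2$ these are the Bochner--Riesz means. We say that \textit{generalized localization} holds in $L^p$ if, for every $f\in L^p(\mathbb R^n)$, one has $S_\lambda^\delta f\to0$ as $\lambda\to\infty$ almost everywhere outside the support of $f$. Put
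\[
\sigma(p):=(n-1)\Big(\frac1p-\frac12\Big).
\]
Our main result identifies the orders that are sufficient for every $A$.

\begin{thm}\label{thm:main}
Let $n\ge3$, $1<p<2$ and $\delta\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For every elliptic polynomial $A$ and every $f\in L^p(\mathbb R^n)$, $S^\delta_\lambda f\to f$ almost everywhere as $\lambda\to\infty$.
\item[(ii)] For every elliptic polynomial $A$, generalized localization holds in $L^p$.
\item[(iii)] $\delta\ge\sigma(p)$.
\end{itemize}
\end{thm}

Clearly (i) implies (ii). The other two implications follow from the next two theorems. The first gives (iii) $\Rightarrow$ (i) by the density of Schwartz functions. The second gives (ii) $\Rightarrow$ (iii) on letting $m\to\infty$.

\begin{thm}\label{thm:pos}
Let $n\ge2$ and $1<p<2$. For every elliptic polynomial $A$ there is $\epsilon=\epsilon(A,p)>0$ such that $S^\delta_*$ is bounded on $L^p(\mathbb R^n)$ for all $\delta>\sigma(p)-\epsilon$.
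\end{thm}

\begin{thm}\label{thm:neg}
Let $n\ge3$ and let $m\ge4$ be even. There is an elliptic polynomial $A_m$ of degree $m$ with the following property. If $1<p<2$ and $0\le\delta\le\sigma(p)-n/m$, then some $f\in L^p(\mathbb R^n)$ supported in $\{x_n\le1/2\}$ satisfies
\[
\limsup_{\lambda\to\infty}|S^\delta_\lambda f(x)|=\infty
\]
on a subset of $\{x_n\ge1\}$ of positive measure.
\end{thm}

The index $\sigma(p)$ goes back to Stein \cite{St58}, who proved almost everywhere convergence for the Laplacian when $\delta>\sigma(p)$. Riesz means of general elliptic operators were studied by H\"ormander \cite{Ho}. The problem of finding exact conditions for their convergence and localization is surveyed by Alimov--Il'in--Nikishin \cite{AIN}. For an arbitrary $A$, the sufficiency of $\delta>\sigma(p)$ can be derived by standard arguments from the estimates of Seeger--Sogge--Stein \cite{SSS}. The question is what happens at and below $\sigma(p)$.

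For the Laplacian, Tao \cite{T98} showed that $\delta\ge\frac{2n-1}{2p}-\frac n2$ is necessary, and conjectured that this smaller number, when positive, is the critical index. He went below $\sigma(p)$ in the plane \cite{T02}. Further progress was made by Li--Wu \cite{LW20,LW24} in the plane and by Gan--Wu \cite{GW} in dimensions two and three. These arguments use the curvature of the sphere. In contrast, the hypersurface $\{A=1\}$ need not be convex, and its curvature may vanish to high order. Theorem \ref{thm:pos} shows that one can still go below $\sigma(p)$, while Theorem \ref{thm:neg} shows that Tao's index is not valid for general $A$. We do not settle Tao's conjecture for the Laplacian, and we make no claim of sharpness when $n=2$.

Very recently Zhang \cite{Zh} solved the corresponding problem for the class of all Laplace--Beltrami operators on closed manifolds. For $n\ge3$ and $1<p<2$, the maximal estimate holds throughout that class exactly when $\delta\ge n(1/p-1/2)$.

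Generalized localization was established by Carbery--Soria \cite{CS} for the Laplacian with $\delta=0$ and $2\le p<2n/(n-1)$. For $p\le 2$, Ashurov--Ahmedov--Rodzi \cite{AAR} proved it for elliptic polynomials when $\delta\ge\sigma(p)$. Thus the implication (iii) $\Rightarrow$ (ii) is theirs. Theorem \ref{thm:main} says that their condition is necessary, and that it gives convergence on the support of $f$ as well.

The same answer holds for multiple Fourier series, whose Riesz means are
\[
\sum_{k\in\mathbb Z^n,\ A(k)<\lambda^m}\big(1-\lambda^{-m}A(k)\big)^\delta\hat f(k)e^{ik\cdot x}.
\]

\begin{cor}
Let $n\ge3$, $1<p<2$ and $\delta\ge0$. These means converge to $f$ almost everywhere for every elliptic polynomial $A$ and every $f\in L^p(\mathbb T^n)$ if and only if $\delta\ge\sigma(p)$.
\end{cor}

\begin{proof}
By Kenig--Tomas \cite{KT}, for $1<q<\infty$ the maximal operator over the dilates of a bounded continuous multiplier is bounded on $L^q(\mathbb R^n)$ if and only if its periodic version is bounded on $L^q(\mathbb T^n)$. So sufficiency follows from Theorem \ref{thm:pos}.

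Let $\delta<\sigma(p)$. Choose $\delta'>\delta$, $q\in(p,2)$ and an even $m\ge4$ with $\delta'\le\sigma(q)-n/m$. Suppose that the periodic means of $A_m$ of order $\delta$ converge almost everywhere for all $f\in L^p(\mathbb T^n)$. The means of order $\delta'$ are averages of these, so their maximal function is finite almost everywhere. By Stein's maximal principle \cite{St61} it is of weak type $(p,p)$. It is bounded on $L^2(\mathbb T^n)$ by Lemma \ref{lem:red} below and transference, hence also on $L^q(\mathbb T^n)$. Transferring back to $\mathbb R^n$ contradicts Theorem \ref{thm:neg}.
\end{proof}

Let us describe the proofs. The index $\sigma(p)$ arises by interpolating an $L^1$ estimate and an $L^2$ estimate. At distance $R$, both are nearly attained only if about $R$ unit sources send waves which, at a typical point, are all in phase for some $\lambda$. This forces the frequencies of the waves to have almost maximal additive energy. A line segment in $\{A=1\}$ would allow this, and Theorem \ref{thm:neg} uses a hypersurface with high order contact to a ruled one. For a fixed $A$, however, large energy produces a nondegenerate $m$-dimensional cube with nearly parallel sides and with vertices close to $\{A=1\}$. Such a cube is excluded by \eqref{ell}.

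In Section 2 we reduce Theorem \ref{thm:pos} to one frequency scale and bound the overlap of the wave packets. In Section 3 we derive Theorem \ref{thm:pos} from a proposition about functions of critical size, which is proved in Section 4. Section 5 contains the proof of Theorem \ref{thm:neg} and can be read independently.

\textit{Notation}. The letters $C$ and $c$ denote large and small positive constants, and $X\lesssim Y$ means $X\le CY$. Constants may depend on $A$, $p$, $\delta$ and $\epsilon$, but never on $R$ or $f$. A quantity is \textit{negligible} if it is $O(R^{-10n})$.

\section{Preliminaries}

\subsection{Reduction to a single scale}

Let $\rho:=A^{1/m}$ and $\Sigma:=\{\rho=1\}$. The function $\rho$ is homogeneous of degree one, and $\Sigma$ is a compact connected real-analytic hypersurface. Let $\beta$ be a smooth function supported in $[1/8,8]$, and let $\psi$ be a smooth function supported in $\{1/2\le|t|\le2\}$. For $R\ge2$ we define
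\begin{gather*}
Uf(x,t):=e^{it\rho(D)}\beta(\rho(D))f(x),\\
M_Rf(x):=\sup_{\lambda\in\mathbb R}\frac1R\Big|\int e^{-i\lambda t}\psi(t/R)\,Uf(x,t)\,dt\Big| .
\end{gather*}
Only a fixed finite number $N$ of derivatives of $\beta$ will be used. So we normalize $\|\beta\|_{C^N}\le1$, and all bounds are uniform in such $\beta$. We have
\begin{equation}\label{triv}
M_Rf(x)\lesssim\frac1R\int_{|t|\le2R}|Uf(x,t)|\,dt,\qquad\text{and hence}\qquad \|M_Rf\|_2\lesssim\|f\|_2 .
\end{equation}
The following reduction is of a standard type; compare Carbery \cite{Ca} and Seeger \cite{Se}.

\begin{lem}\label{lem:red}
The operator $S^\delta_*$ is bounded on $L^2(\mathbb R^n)$ for $\delta>0$. Moreover, Theorem \ref{thm:pos} follows if for each $1<p<2$ there is $\epsilon_p>0$ such that
\begin{equation}\label{goal}
\|M_Rf\|_p\lesssim R^{\sigma(p)-\epsilon_p}\|f\|_p\qquad\text{for all }R\ge2 .
\end{equation}
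\end{lem}

\begin{proof}
We may assume $\epsilon_p<\sigma(p)$. Let $M_{R,k}f(x):=M_R[f(2^{-k}\cdot)](2^kx)$ and $\mathcal M_Rf:=\sup_{k\in\mathbb Z}M_{R,k}f$. Since $M_{R,k}f$ depends only on the frequencies $|\xi|\sim2^k$, \eqref{triv} gives $\|\mathcal M_Rf\|_2\lesssim\|f\|_2$.

We claim that \eqref{goal} implies that $\mathcal M_R$ is of weak type $(p,p)$ with norm $O(R^{\sigma(p)-\epsilon_p}\log R)$. Given $\alpha>0$, take the Calder\'on--Zygmund decomposition $f=g+\sum_Qb_Q$. The dyadic cubes $Q$ are disjoint, $b_Q$ is supported in $Q$ and has mean zero, and
\[
\|g\|_2^2\lesssim\alpha^{2-p}\|f\|_p^p,\qquad\|b_Q\|_p^p\lesssim\alpha^p|Q|,\qquad\sum_Q|Q|\lesssim\alpha^{-p}\|f\|_p^p .
\]
The $L^2$ bound takes care of $g$. Let $b_j$ be the sum of the $b_Q$ for which $Q$ has side $2^j$. Then
\[
\mathcal M_R\Big(\sum_Qb_Q\Big)\le\sum_{s\in\mathbb Z}\sup_kM_{R,k}b_{s-k}.
\]
For $|s|\le(n+1)\log_2R$ we replace the supremum by an $\ell^p$ sum. By \eqref{goal}, each of these $O(\log R)$ terms has $L^p$ norm $O(R^{\sigma(p)-\epsilon_p}\|f\|_p)$.

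For the other $s$ we use that, when $|t|\le2R$, the kernel of $U$ and its spatial gradient are $O((1+|x|/R)^{-n-1})$. If $Q$ has side $2^{s-k}$, this and \eqref{triv} give
\[
\|M_{R,k}b_Q\|_{L^1(\mathbb R^n\setminus2Q)}\lesssim R^{n+1}2^{-|s|}\|b_Q\|_1 ,
\]
by the cancellation of $b_Q$ for $s<0$ and by the decay of the kernel for $s>0$. So outside $\bigcup2Q$ the remaining terms have total $L^1$ norm $O(\alpha^{1-p}\|f\|_p^p)$. The claim follows from Chebyshev's inequality.

Since $\sigma$ is affine in $1/p$, Marcinkiewicz interpolation now gives, for each $1<p<2$, some $\epsilon\in(0,\sigma(p))$ with
\begin{equation}\label{allscales}
\|\mathcal M_Rf\|_p\lesssim R^{\sigma(p)-\epsilon}\|f\|_p .
\end{equation}

Let $\delta>0$. Away from the origin, the Fourier transform of $s_+^\delta$ is smooth and homogeneous of degree $-1-\delta$. Decomposing it dyadically we obtain
\begin{equation}\label{dyadic}
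s_+^\delta=h(s)+\sum_{R=2,4,8,\dots}R^{-\delta}\,\frac1R\int e^{-ist}\psi(t/R)\,dt
\end{equation}
with $h$ smooth and $\psi$ as above. For $1\le\lambda\le2$ we can write
\[
\big(1-\lambda^{-m}A(\xi)\big)_+^\delta=a_0(\lambda,\xi)+(\lambda-\rho(\xi))_+^\delta\,a_1(\lambda,\rho(\xi)),
\]
where $a_0$ is smooth and supported in $\{\rho\le1/2\}$, and $a_1\in C_0^\infty((1/2,3)\times(1/8,8))$. We insert \eqref{dyadic} with $s=\lambda-\rho(\xi)$. The terms containing $a_0$ and $h$ form a bounded family in $C_0^\infty(\mathbb R^n)$, so all their dilates are controlled by the Hardy--Littlewood maximal function.

In the other terms we expand $a_1(\lambda,\rho)=\sum_{l\in\mathbb Z}e^{il\lambda}\beta_l(\rho)$ in a Fourier series. Here $\sum_l\|\beta_l\|_{C^N}<\infty$. The contribution of the pair $(R,l)$ to $S_*^\delta f$ is at most $R^{-\delta}\mathcal M_Rf$, formed with $\beta=\beta_l$. The sum converges in $L^2$ for $\delta>0$, and by \eqref{allscales} it converges in $L^p$ for $\delta>\sigma(p)-\epsilon$.
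\end{proof}

\subsection{Wave packets and their overlap}

We use the decomposition of Seeger--Sogge--Stein \cite{SSS}. Let $\{\xi_\nu\}$ be a maximal $R^{-1/2}$-separated subset of $\Sigma$. It has $O(R^{(n-1)/2})$ elements. Let $\{\chi_\nu\}$ be a nonnegative partition of unity, homogeneous of degree zero, such that $|\xi/\rho(\xi)-\xi_\nu|\lesssim R^{-1/2}$ on the support of $\chi_\nu$ and $|\partial^\alpha\chi_\nu|\le C_\alpha R^{|\alpha|/2}$ on $\Sigma$. Put $v_\nu:=\nabla\rho(\xi_\nu)$. Then $\xi_\nu\cdot v_\nu=1$ and $|v_\nu|\sim1$.

For $|t|\le2R$ the convolution kernel $K_\nu(\cdot,t)$ of $U\chi_\nu(D)$ satisfies
\begin{equation}\label{sss}
|K_\nu(x,t)|\lesssim R^{-\frac{n-1}2}\big(1+|\xi_\nu\cdot x+t|\big)^{-2}\big(1+R^{-1/2}|x+tv_\nu|\big)^{-100n}.
\end{equation}
Indeed, the function $e^{it(\rho(\xi)-v_\nu\cdot\xi)}\beta(\rho(\xi))\chi_\nu(\xi)$ is supported in a set of measure $O(R^{-(n-1)/2})$. It remains bounded under repeated application of $\xi_\nu\cdot\nabla$ and $R^{-1/2}\nabla$, so \eqref{sss} follows by integration by parts. No curvature is needed here; see \cite[Chapter IX, \S4]{St93}.

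By \eqref{sss} we have $\|K_\nu(\cdot,t)\|_1\lesssim1$. Thus, writing $\chi_{\mathcal V}:=\sum_{\nu\in\mathcal V}\chi_\nu$ for a set $\mathcal V$ of indices,
\begin{equation}\label{L1}
\|M_R\chi_{\mathcal V}(D)f\|_1\lesssim\#\mathcal V\,\|f\|_1\lesssim R^{\frac{n-1}2}\|f\|_1 .
\end{equation}
Let $\ell_\nu:=\{tv_\nu:R/2\le|t|\le2R\}$ and
\[
w_\nu(x):=\big(1+R^{-1/2}\dist(x,\ell_\nu)\big)^{-100n}.
\]
Summing \eqref{sss} over unit time intervals gives
\begin{equation}\label{tube}
\sum_{k\in\mathbb Z}\ \sup_{k\le t\le k+1}|\psi(t/R)K_\nu(x,t)|\lesssim R^{-\frac{n-1}2}w_\nu(x).
\end{equation}
Near the points where the curvature of $\Sigma$ vanishes, the weights $w_\nu$ may overlap heavily. The next lemma says that few indices are responsible for this.

\begin{lem}\label{lem:overlap}
For each $0<\epsilon<1$ there is $\epsilon'>0$ such that, for every $R\ge 2$, the indices can be divided into two classes $\mathcal G$ and $\mathcal B$ with
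\[
\#\mathcal B\lesssim R^{\frac{n-1}2-\epsilon'}\qquad\text{and}\qquad\sup_x\sum_{\nu\in\mathcal G}w_\nu(x)\lesssim R^\epsilon .
\]
\end{lem}

\begin{proof}
Let $G:=\nabla\rho/|\nabla\rho|$ be the Gauss map of $\Sigma$, and let $\mathcal K$ be its Jacobian. The function $\mathcal K$ is real-analytic, and it does not vanish at a point of $\Sigma$ farthest from the origin. By the sublevel set estimate for a nonzero analytic function on a compact connected analytic manifold, there is $c_1>0$ such that $\{|\mathcal K|\le\eta\}$ has surface measure $O(\eta^{c_1})$ for all $\eta>0$.

Take $\eta:=R^{-\epsilon/(2n)}\ge R^{-1/2}$. Let $\mathcal B$ consist of the $\nu$ with $|\mathcal K(\xi_\nu)|<\eta$, and let $\mathcal G$ consist of the others. Since $\mathcal K$ is Lipschitz, $\#\mathcal B\lesssim R^{(n-1)/2}\eta^{c_1}$.

For $\nu\in\mathcal G$ the least singular value of $dG(\xi_\nu)$ is $\gtrsim\eta$. Therefore $|G(\xi)-G(\xi')|\gtrsim\eta|\xi-\xi'|$ for $\xi,\xi'\in\Sigma\cap B(\xi_\nu,c\eta)$. The points $\xi_\nu$, $\nu\in\mathcal G$, are covered by $O(\eta^{-(n-1)})$ such balls. Hence, for $s\ge1$, a spherical cap of radius $sR^{-1/2}$ contains $G(\xi_\nu)$ for only $O(\eta^{-2(n-1)}s^{n-1})$ indices $\nu\in\mathcal G$.

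If $\dist(x,\ell_\nu)\le sR^{1/2}$, then $G(\xi_\nu)$ lies in one of two caps of radius $CsR^{-1/2}$ determined by $x$. Summing over dyadic $s$ gives $\sum_{\nu\in\mathcal G}w_\nu(x)\lesssim\eta^{-2(n-1)}\le R^\epsilon$.
\end{proof}

\section{From functions of critical size to all functions}

Here we prove \eqref{goal}, and with it Theorem \ref{thm:pos}. Given $\epsilon$, take $\mathcal G$ from Lemma \ref{lem:overlap} and put
\[
Mf:=M_R\chi_{\mathcal G}(D)f .
\]
By \eqref{tube} we have $Mf\lesssim R^{-(n+1)/2}\sum_{\nu\in\mathcal G}w_\nu*|f|$. Together with \eqref{triv} and \eqref{L1} this gives
\begin{equation}\label{three}
\|Mf\|_\infty\lesssim R^{-\frac{n+1}2+\epsilon}\|f\|_1,\qquad
\|Mf\|_1\lesssim R^{\frac{n-1}2}\|f\|_1,\qquad
\|Mf\|_2\lesssim\|f\|_2 .
\end{equation}
It also shows that $M$ is essentially local at scale $R$. Namely, if $f$ is supported in a cube $Q$ of side $R$, then
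\begin{equation}\label{local}
Mf\le k_R*|f|\quad\text{outside }CQ,
\end{equation}
where $k_R$ does not depend on $Q$ and has negligible $L^1$ norm. By the Cauchy--Schwarz inequality, such an $f$ satisfies
\begin{equation}\label{CS}
\|Mf\|_1\lesssim R^{\frac n2}\|f\|_2 .
\end{equation}
When $\|f\|_1\sim\|f\|_2^2\sim R$, both \eqref{three} and \eqref{CS} bound $\|Mf\|_1$ by $R^{(n+1)/2}$. This is the case in which we need a gain.

\begin{prop}\label{prop:key}
If $\epsilon=\epsilon(A)>0$ is small enough, then
\[
\|Mf\|_1\lesssim R^{\frac{n+1}2-5\epsilon}
\]
for all $f$ supported in a cube of side $R$ with $\|f\|_1\le R^{1+\epsilon}$ and $\|f\|_2^2\le R^{1+\epsilon}$.
\end{prop}

We postpone its proof to Section 4.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Fix $\epsilon$ as in Proposition \ref{prop:key}. We claim that if $|f|\le 1_X$ for a set $X$ of finite measure, then
\begin{equation}\label{restr}
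\int(Mf)^{3/2}\lesssim R^{\frac{n-1}4-\frac\epsilon4}|X| .
\end{equation}
By \eqref{local} it suffices to consider sets $X$ contained in a cube of side $R$.

If $|X|\le R^{1-3\epsilon}$, then by \eqref{three},
\[
\int(Mf)^{3/2}\le\|Mf\|_\infty^{1/2}\|Mf\|_1\lesssim R^{\frac{n-3}4+\frac\epsilon2}|X|^{3/2}\le R^{\frac{n-1}4-\epsilon}|X| .
\]
For larger $X$ we use $\int(Mf)^{3/2}\le\|Mf\|_1^{1/2}\|Mf\|_2$. If $R^{1-3\epsilon}\le|X|\le R^{1+\epsilon}$, then by Proposition \ref{prop:key},
\[
\int(Mf)^{3/2}\lesssim R^{\frac{n+1}4-\frac{5\epsilon}2}|X|^{1/2}\le R^{\frac{n-1}4-\epsilon}|X| .
\]
If $|X|\ge R^{1+\epsilon}$, then by \eqref{CS},
\[
\int(Mf)^{3/2}\lesssim R^{\frac n4}|X|^{3/4}\le R^{\frac{n-1}4-\frac\epsilon4}|X| .
\]
This proves \eqref{restr}. Since $\sigma(3/2)=(n-1)/6$, the operator $M$ maps the Lorentz space $L^{3/2,1}$ to $L^{3/2}$ with norm $O(R^{\sigma(3/2)-\epsilon/6})$.

By \eqref{triv}, \eqref{L1} and Lemma \ref{lem:overlap}, the remaining part $M_R\chi_{\mathcal B}(D)$ has norm $O(1)$ on $L^2$ and $O(R^{(n-1)/2-\epsilon'})$ on $L^1$. So its norm on $L^{3/2}$ is $O(R^{\sigma(3/2)-\epsilon'/3})$. Consequently $M_R$ maps $L^{3/2,1}$ to $L^{3/2}$ with norm $O(R^{\sigma(3/2)-c})$.

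Real interpolation with the bounds $O(R^{\sigma(1)})$ on $L^1$ and $O(1)$ on $L^2$ gives \eqref{goal} for all $p\in(1,2)$ other than $3/2$. One more interpolation gives it for $p=3/2$. Lemma \ref{lem:red} completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}

We first bound the additive energy of a function that lives near $\Sigma$. We then control the fourth power of $Mf$ by such energies.

\subsection{Additive energy near the level set}

For a finitely supported function $F\ge0$ on $\mathbb Z\times\mathbb Z^n$ we define
\[
E(F):=\sum_{z_1+z_2=z_3+z_4}F(z_1)F(z_2)F(z_3)F(z_4)=\|F*F\|_2^2 ,
\]
and we write $E(Z):=E(1_Z)$ for a finite set $Z$. The quantity $E(F)^{1/4}$ is the $L^4$ norm of the Fourier series with coefficients $F$, so it obeys the triangle inequality. By Young's inequality,
\begin{equation}\label{young}
E(F)\le\|F\|_1^2\|F\|_2^2 .
\end{equation}
We use the Balog--Szemer\'edi--Gowers theorem in the following form.

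\begin{lem}[\cite{Go}; see also {\cite[\S2.5]{TV}}]\label{lem:bsg}
There is an absolute constant $C$ with the following property. If $Z$ is a finite subset of $\mathbb Z^{n+1}$, $K\ge2$ and $E(Z)\ge(\#Z)^3/K$, then there is $Z_0\subset Z$ with $\#Z_0\ge K^{-C}\#Z$ and $\#(Z_0-Z_0)\le K^C\#Z$.
\end{lem}

The next lemma improves \eqref{young} when $F$ is spread out along $\Sigma$. The cube in its proof is built as in Szemer\'edi's cube lemma.

\begin{lem}\label{lem:energy}
There are $C_0\ge1$ and $0<c_0\le1$, depending only on $A$, such that the following holds. Let $0<\kappa,\theta<1$, $r\ge C_0\kappa^{-m}$ and $H>0$, and define $\pi(k,l):=l/r$ for $(k,l)\in\mathbb Z\times\mathbb Z^n$. Let $F\ge0$ be finitely supported, and suppose that
\begin{itemize}
\item[(i)] $\dist(\pi(z),\Sigma)\le\sqrt n/r$ whenever $F(z)\ne0$;
\item[(ii)] $\|F\|_1\le H$;
\item[(iii)] $\sum_{\pi(z)\in B}F(z)\le\theta H$ for every ball $B\subset\mathbb R^n$ of radius $\kappa$.
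\end{itemize}
Then $E(F)\le C\theta^{c_0}H^2\|F\|_2^2$, with $C$ depending only on $A$.
\end{lem}

\begin{proof}
Let $\tilde A$ be the symmetric $m$-linear form with $\tilde A(\xi,\dots,\xi)=A(\xi)$. By \eqref{ell} and compactness there is $\gamma>0$ such that
\begin{equation}\label{polar}
\tilde A(u_1,\dots,u_m)\ge\gamma
\end{equation}
whenever the unit vectors $u_1,\dots,u_m$ are within distance $\gamma$ of each other. Fix $J=J(A)$ so large that any $J$ unit vectors include $m$ that are within distance $\gamma$ of each other.

We may assume $F\neq0$. Multiplying $F$ and $H$ by the same constant, we arrange that $\|F\|_2^2=H$. Let $K:=\theta^{-c_0}$, with $c_0$ to be chosen. In view of \eqref{young} we may assume $K\ge2$. We have to show that $E(F)\lesssim H^3/K$.

The part of $F$ where $F\le1/K$ has squared $\ell^2$ norm at most $H/K$. The part where $F>K$ has $\ell^1$ norm at most $H/K$. By \eqref{young}, both parts have energy at most $H^3/K$. So it suffices to prove
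\begin{equation}\label{EZ}
E(Z)\le K^{-5}H^3,\qquad\text{where } Z:=\{1/K<F\le K\}.
\end{equation}
By (ii) we have $\#Z\le KH$. By (iii), $\pi$ maps at most $K\theta H$ points of $Z$ into any ball of radius $\kappa$.

Suppose that \eqref{EZ} fails. Then $\#Z\ge K^{-2}H$ and $E(Z)\ge K^{-8}(\#Z)^3$. Lemma \ref{lem:bsg} gives an absolute constant $q_0$ and a set $Z_0\subset Z$ with
\[
\#Z_0\ge K^{-q_0}H,\qquad\#(Z_0-Z_0)\le K^{q_0}H .
\]
Define $q_{j+1}:=2q_j+q_0+1$ and choose $c_0:=1/(q_J+2)$. Then $K\theta\le\frac12K^{-q_j}$ for $0\le j\le J$.

We construct sets $Z_0\supset Z_1\supset\dots\supset Z_J$ with $\#Z_j\ge K^{-q_j}H$. Given $Z_j$, at least half of the ordered pairs $(z,z')\in Z_j\times Z_j$ satisfy $|\pi(z'-z)|\ge\kappa$. Their differences lie in $Z_0-Z_0$. Hence some difference $d_{j+1}$ with $|\pi(d_{j+1})|\ge\kappa$ occurs at least
\[
\frac{(\#Z_j)^2}{2K^{q_0}H}\ge K^{-q_{j+1}}H
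\]
times. We put $Z_{j+1}:=Z_j\cap(Z_j-d_{j+1})$.

The set $Z_J$ is not empty. If $z\in Z_J$, then $z+\sum_{j\in S}d_j\in Z$ for every $S\subset\{1,\dots,J\}$. Put $\xi:=\pi(z)$ and $h_j:=\pi(d_j)$. By (i),
\[
A\Big(\xi+\sum_{j\in S}h_j\Big)=1+O(1/r)\qquad\text{for every }S .
\]
After relabelling, the directions of $h_1,\dots,h_m$ are within distance $\gamma$ of each other. Since $A$ has degree $m$, its $m$-fold difference is $m!\,\tilde A$. Thus \eqref{polar} gives
\[
m!\,\gamma\kappa^m\le m!\,\tilde A(h_1,\dots,h_m)=\sum_{S\subset\{1,\dots,m\}}(-1)^{m-\#S}A\Big(\xi+\sum_{j\in S}h_j\Big)=O(1/r).
\]
This contradicts $r\ge C_0\kappa^{-m}$ if $C_0$ is large enough.
\end{proof}

\subsection{Application to the maximal function}

We may assume that $R$ is large. We set
\[
r:=R^{1/4},\qquad\kappa:=R^{-1/(8m)},\qquad\theta:=\kappa^{1/8},
\]
so that $r\ge C_0\kappa^{-m}$ and $\kappa R\ge R^{3/4}$. We choose $\epsilon>0$, independent of $R$, so small that
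\begin{equation}\label{eps}
\theta^{c_0/4}\le R^{-7\epsilon}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textit{Step 1: clusters.} We first remove the clustered part of $f$, whose wave occupies a small set. This device is borrowed from Heo--Nazarov--Seeger \cite{HNS}.

Tile $\mathbb R^n$ by cubes of side $\kappa^{1/2}R$. Call a cube heavy if the integral of $|f|$ over it is at least $\frac12 3^{-n}\theta R$. There are $O(R^\epsilon/\theta)$ heavy cubes. Write $f=f_0+g$, where $f_0$ is the restriction of $f$ to their union.

The set $\nabla\rho(\Sigma)$ is covered by $O(\kappa^{-(n-1)/2})$ balls of radius $\kappa^{1/2}$. So by \eqref{sss}, for each $|t|\le2R$ the function $U\chi_{\mathcal G}(D)f_0(\cdot,t)$ has negligible $L^1$ norm outside a set of measure
\[
O(R^\epsilon\theta^{-1}\kappa^{1/2}R^n)=O(\theta^3R^{n+\epsilon}).
\]
By \eqref{triv}, the Cauchy--Schwarz inequality and Plancherel's theorem,
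\begin{equation}\label{s1}
\|Mf_0\|_1\lesssim\theta^{3/2}R^{\frac{n+1}2+\epsilon}.
\end{equation}
The remaining function $g$ satisfies
\begin{equation}\label{light}
\int_{B(y,\kappa^{1/2}R)}|g|\le\tfrac12\theta R\qquad\text{for every }y .
\end{equation}
By \eqref{local} there is a ball $B$ of radius $O(R)$, containing the support of $f$, outside which $Mg$ has negligible integral.

\smallskip
\textit{Step 2: an exceptional set.} Let $C_1$ be a large constant depending on $A$. Let $\Omega_0$ be the union of all lines whose $C_1\kappa R$-neighborhood $T$ satisfies $\int_T|g|\ge\theta R$. For $j=1,2$ let $\Omega_j$ be the open $j\kappa R$-neighborhood of $\Omega_0$.

Let $x\in\Omega_2\cap B$, and let $T$ belong to such a line passing within $2\kappa R$ of $x$. By \eqref{light}, the pairs $(y,y')\in T\times T$ with $|y-y'|\ge\kappa^{1/2}R$ have mass at least $\frac12\theta^2R^2$ with respect to $|g(y)g(y')|\,dy\,dy'$. For each such pair in $B\times B$, the point $x$ lies within $O(\kappa^{1/2}R)$ of the line through $y$ and $y'$. Integrating in $x$ we find
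\[
\theta^2R^2\,|\Omega_2\cap B|\lesssim\kappa^{\frac{n-1}2}R^n\|g\|_1^2\le\theta^4R^{n+2+2\epsilon}.
\]
Hence, by \eqref{three},
\begin{equation}\label{s2}
\int_{\Omega_2\cap B}Mg\lesssim|\Omega_2\cap B|^{1/2}\|g\|_2\lesssim\theta R^{\frac{n+1}2+2\epsilon}.
\end{equation}

\smallskip
\textit{Step 3: arrival times and frequencies.} For $l\in\mathbb Z^n$ let $\mathcal G_l$ be the set of $\nu\in\mathcal G$ with $r\xi_\nu\in l+[0,1)^n$. We define
\[
V_l(x,t):=\psi(t/R)\,U\chi_{\mathcal G_l}(D)g(x,t),\qquad F_x(k,l):=\sup_{k\le t\le k+1}|V_l(x,t)| .
\]
The function $F_x$ records when, and with which frequency, the waves pass through $x$. It satisfies (i) of Lemma \ref{lem:energy}. By \eqref{tube} and Lemma \ref{lem:overlap} it also satisfies (ii), for every $x$, with
\[
H:=CR^{-\frac{n-1}2+1+2\epsilon}.
\]

We check (iii) for $x\notin\Omega_0$. Let $l/r$ range over a ball of radius $\kappa$. Then the vectors $v_\nu$, $\nu\in\mathcal G_l$, all lie within $O(\kappa)$ of one vector $v\neq0$. If $C_1$ is large enough, then $w_\nu(x-y)\le R^{-25n}$ for these $\nu$ unless $y$ lies in the $C_1\kappa R$-neighborhood $T$ of the line $x+\mathbb Rv$. Since $x\notin\Omega_0$, we have $\int_T|g|<\theta R$. By \eqref{tube} and Lemma \ref{lem:overlap}, the sum in (iii) is $O(R^{-(n-1)/2+\epsilon}\theta R)$, which is at most $\theta H$. Lemma \ref{lem:energy} now gives
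\begin{equation}\label{EFx}
E(F_x)\lesssim\theta^{c_0}H^2\|F_x\|_2^2\qquad\text{for }x\notin\Omega_0 .
\end{equation}

Moreover $\sum_l\chi_{\mathcal G_l}^2\le1$. So Sobolev's inequality on unit time intervals and Plancherel's theorem give
\begin{equation}\label{l2}
\int\|F_x\|_2^2\,dx\lesssim\sum_l\iint\big(|V_l|^2+|\partial_tV_l|^2\big)\,dx\,dt\lesssim R\|g\|_2^2\le R^{2+\epsilon}.
\end{equation}

\smallskip
\textit{Step 4: the fourth moment.} Let $\tilde V_l(x,\lambda):=\int e^{-i\lambda t}V_l(x,t)\,dt$, so that $Mg=R^{-1}\sup_\lambda|\sum_l\tilde V_l|$. As $V_l$ vanishes for $|t|>2R$, Bernstein's inequality in $\lambda$ gives
\begin{equation}\label{bern}
Mg(x)^4\lesssim R^{-3}\int\Big|\sum_l\tilde V_l(x,\lambda)\Big|^4d\lambda .
\end{equation}
Take a Schwartz function $\phi\ge0$ with integral one whose Fourier transform is supported in the unit ball, and put
\[
W:=1_{2B\setminus\Omega_1}*r^{-n}\phi(\cdot/r).
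\]
Then $0\le W\le1$, and $\hat W$ is supported in $B(0,1/r)$. Since $\kappa R/r\ge R^{1/2}$, we have $W\ge1/2$ on $B\setminus\Omega_2$, while $W$ is negligible on $\Omega_0$.

We integrate \eqref{bern} against $W$ and expand the fourth power into the terms
\[
I(l_1,\dots,l_4):=\iint W(x)\,\big(\tilde V_{l_1}\tilde V_{l_2}\overline{\tilde V_{l_3}\tilde V_{l_4}}\big)(x,\lambda)\,d\lambda\,dx .
\]
The Fourier transform of $\tilde V_l(\cdot,\lambda)$ is
\[
R\,\hat\psi\big(R(\lambda-\rho(\zeta))\big)\,\beta(\rho(\zeta))\,\chi_{\mathcal G_l}(\zeta)\,\hat g(\zeta).
\]
So $I(l_1,\dots,l_4)$ is an integral over $\lambda$ and over frequencies $\zeta_1,\dots,\zeta_4$ with
\[
\rho(\zeta_i)\sim1,\qquad\zeta_i=\rho(\zeta_i)\,l_i/r+O(1/r),\qquad|\zeta_1+\zeta_2-\zeta_3-\zeta_4|\le1/r .
\]
If $|l_1+l_2-l_3-l_4|>C$ with $C$ large, these conditions force two of the numbers $\rho(\zeta_i)$ to differ by more than $1/r$. The $\lambda$-integral of the four factors $R\hat\psi$ then decays faster than any power of $R$. Since $|\hat g|\le R^2$, $|\hat W|\lesssim R^n$ and $\sum_l\chi_{\mathcal G_l}\le1$, all such terms together are negligible.

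In the other terms we apply Plancherel's theorem in $\lambda$. It turns the $\lambda$-integral into an integral over $t_1+t_2=t_3+t_4$, whence
\[
|I(l_1,\dots,l_4)|\lesssim\int W(x)\sum_{|k_1+k_2-k_3-k_4|\le2}\ \prod_{i=1}^4F_x(k_i,l_i)\,dx .
\]
For each fixed $d$, the sum of $\prod_iF_x(z_i)$ over $z_1+z_2-z_3-z_4=d$ is at most $E(F_x)$, by the Cauchy--Schwarz inequality applied to $F_x*F_x$. Only $O(1)$ values of $d$ occur. Therefore
\[
\int_{B\setminus\Omega_2}(Mg)^4\lesssim R^{-3}\int W(x)E(F_x)\,dx+R^{-10n}.
\]
Off $\Omega_0$ we use \eqref{EFx}. On $\Omega_0$ we use \eqref{young} and the fact that $W$ is negligible there. With \eqref{l2} we obtain
\[
\int_{B\setminus\Omega_2}(Mg)^4\lesssim R^{-3}\theta^{c_0}H^2R^{2+\epsilon}\lesssim\theta^{c_0}R^{2-n+5\epsilon}.
\]
By H\"older's inequality,
\begin{equation}\label{s3}
\int_{B\setminus\Omega_2}Mg\lesssim R^{\frac{3n}4}\big(\theta^{c_0}R^{2-n+5\epsilon}\big)^{1/4}\le\theta^{c_0/4}R^{\frac{n+1}2+2\epsilon}.
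\end{equation}
The proposition follows from \eqref{s1}, \eqref{s2}, \eqref{s3} and \eqref{eps}.
\end{proof}

\section{Proof of Theorem \ref{thm:neg}}

Our test function is a modulated row of point sources, as in Tao's example \cite{T98}. For the sphere, a row seen from distance $R$ is coherent up to length $R^{1/2}$. Near a hyperbolic paraboloid it stays coherent up to almost length $R$. The same geometry underlies the counterexample of Rogers--Vargas--Vega \cite{RVV} for the nonelliptic Schr\"odinger equation.

\subsection{The polynomial and its kernel}

Write $\xi=(\xi',\tau)\in\mathbb R^{n-1}\times\mathbb R$ and let
\[
q(\xi'):=2\xi_1\xi_2+\sum_{i=3}^{n-1}\xi_i^2 .
\]
The symmetric matrix of this quadratic form is its own inverse. Let $\mu_\pm(\xi)$ be the two roots of $\mu^2-\tau\mu-\frac12q(\xi')=0$, and define
\[
A_m(\xi):=\mu_+(\xi)^m+\mu_-(\xi)^m+C_m|\xi'|^m .
\]
The sum $\mu_+^m+\mu_-^m$ is symmetric in the roots. So it is a real homogeneous polynomial of degree $m$ in $\xi$, and it equals $\tau^m$ when $\xi'=0$. Since $m$ is even, $A_m$ is an elliptic polynomial once $C_m$ is large enough.

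Near $e_n$ one root $\mu_+$ is close to $1$, and the other is $O(|\xi'|^2)$. There the equation $A_m=1$ gives $\mu_+=1+O(|\xi'|^m)$. Also $\tau=\mu_+-q(\xi')/(2\mu_+)$. Hence near $e_n$ the level set $\{A_m=1\}$ is the analytic graph
\[
\tau=\varphi(\xi')=1-\tfrac12q(\xi')+O(|\xi'|^m).
\]
Let $z=(z',z_n)$ with $z_n>0$ and $|z'|/z_n$ small. The function $\xi'\mapsto z'\cdot\xi'+z_n\varphi(\xi')$ has a unique critical point near $0$, which is nondegenerate. Its critical value is
\begin{equation}\label{phase}
\Phi(z)=z_n+\frac{q(z')}{2z_n}+O\Big(\frac{|z'|^m}{z_n^{m-1}}\Big).
\end{equation}

Fix a Schwartz function $\eta$ such that $\hat\eta\ge0$ is supported in $\{|\xi'|\le c\tau,\ 1/4\le\tau\le4\}$, with $c$ small, and $\hat\eta=1$ near the segment $\{0\}\times[1/2,2]$.

\begin{lem}\label{lem:kernel}
Let $\delta\ge0$ and $A=A_m$. Uniformly for $1/2\le\lambda\le2$, $z_n\ge1$ and $|z'|/z_n$ sufficiently small,
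\[
S^\delta_\lambda\eta(z)=\omega\, z_n^{-\frac{n+1}2-\delta}e^{i\lambda\Phi(z)}\big(a(\lambda,z)+O(z_n^{-1})\big),
\]
where $\omega$ is a constant of modulus one, and $a$ is real with $a\sim1$.
\end{lem}

\begin{proof}
We replace $\xi$ by $\lambda\xi$ and put $s:=\varphi(\xi')-\tau$. In the cone $|\xi'|\le c\tau$ we have $\partial_\tau A_m>0$. So on the region of integration, $1-A_m$ is $s$ times a smooth positive function. This gives
\[
S^\delta_\lambda\eta(z)=\int e^{i\lambda(z'\cdot\xi'+z_n\varphi(\xi'))}\int_0^\infty s^\delta\, b(\lambda,\xi',s)\,e^{-i\lambda z_ns}\,ds\,d\xi' ,
\]
where $b\ge0$ is smooth and compactly supported, and $b(\lambda,\xi',0)\sim1$ for small $\xi'$. The inner integral equals
\[
\Gamma(1+\delta)\,e^{-i\pi(1+\delta)/2}(\lambda z_n)^{-1-\delta}\big(b(\lambda,\xi',0)+O(z_n^{-1})\big),
\]
and the $\xi'$-derivatives of the error term are also $O(z_n^{-1})$. Stationary phase in $\xi'$ now gives the formula. The argument of its leading coefficient is constant because the Hessian of $\varphi$ has constant signature.
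\end{proof}

\subsection{A coherent row of sources}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $R$ be large and let $L:=\lfloor c_2R^{1-1/m}\rfloor$, where $c_2$ is a small constant. We define
\[
f_R(x):=\sum_{j=0}^{L-1}e^{ijL/R}\,\eta(x-je_1),\qquad P:=[L,2L]^{n-1}\times[R,2R].
\]
Then $\|f_R\|_p\lesssim L^{1/p}$. For $x\in P$ we choose
\[
\lambda(x):=\frac{Lx_n}{Rx_2}\in[1/2,2].
\]
We have $q(x'-je_1)=q(x')-2jx_2$. So for $0\le j<L$, \eqref{phase} gives
\[
\frac{jL}R+\lambda(x)\,\Phi(x-je_1)=\lambda(x)\Big(x_n+\frac{q(x')}{2x_n}\Big)+O(c_2^m).
\]
Up to a small error the right side does not depend on $j$. By Lemma \ref{lem:kernel},
\begin{equation}\label{lower}
|S^\delta_{\lambda(x)}f_R(x)|\ge\Lambda:=cLR^{-\frac{n+1}2-\delta}\qquad\text{for }x\in P .
\end{equation}

We enlarge $P$ by adding translates with random signs, as in \cite{St61}. Let $Y$ be the set of points of $L\mathbb Z^{n-1}\times\{0\}$ in $[0,R]^n$, so that $\#Y\sim(R/L)^{n-1}$. Put $F_R:=\sum_{y\in Y}\pm f_R(\cdot-y)$. The boxes $P+y$, $y\in Y$, have disjoint interiors and total measure $\sim R^n$. They lie in $RP_0$, where $P_0:=[0,3]^{n-1}\times[1,2]$.

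Let $x\in P+y$, and fix all signs except the one attached to $y$. By \eqref{lower}, at least one choice of this last sign gives $|S^\delta_{\lambda(x-y)}F_R(x)|\ge\Lambda$. Averaging over the signs, we find a choice for which
\[
\Big|\Big\{x\in RP_0:\sup_{1/2\le\lambda\le2}|S^\delta_\lambda F_R(x)|\ge\Lambda\Big\}\Big|\gtrsim R^n .
\]
The integral of $|F_R|$ over $\{x_n>R/2\}$ is negligible, and the kernels of $S^\delta_\lambda$, $\lambda\le2$, are uniformly bounded. So we may cut $F_R$ off to $\{x_n\le R/2\}$ at the cost of replacing $\Lambda$ by $\Lambda/2$. After rescaling, the function
\[
g_R(x):=2\Lambda^{-1}F_R(Rx)\,1_{\{x_n\le1/2\}}
\]
satisfies
\begin{equation}\label{meas}
|\{x\in P_0:S^\delta_*g_R(x)\ge1\}|\ge c .
\end{equation}
On the other hand, with $1/p+1/p'=1$,
\[
\|g_R\|_p\lesssim\Lambda^{-1}R^{-\frac np}(R/L)^{n-1}L^{\frac1p}\lesssim R^{\delta-\sigma(p)+\frac1m(n-1+\frac1{p'})}.
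\]
This tends to zero as $R\to\infty$, because $\delta\le\sigma(p)-n/m$.

Let $\mathcal X$ be the space of $L^p$ functions supported in $\{x_n\le1/2\}$. By the Hausdorff--Young inequality, $S^\delta_\lambda$ maps $\mathcal X$ boundedly to $L^\infty$, uniformly for bounded $\lambda$. Also $S_\lambda^\delta f(x)$ is continuous in $\lambda$, so $S_*^\delta$ is a supremum over rational $\lambda$. Banach's continuity principle \cite{Ba} says that if such a supremum is finite almost everywhere on $P_0$ for every $f\in\mathcal X$, then it tends to zero in measure on $P_0$ as $\|f\|_p\to0$. This is incompatible with \eqref{meas}.

Hence some $f\in\mathcal X$ has $S^\delta_*f=\infty$ on a subset of $P_0$ of positive measure. Since the means stay bounded for bounded $\lambda$, we have $\limsup_{\lambda\to\infty}|S^\delta_\lambda f|=\infty$ on this subset.
\end{proof}

\begin{rem}
Theorem \ref{thm:pos} does not extend from polynomials to smooth positive homogeneous symbols when $n\ge3$. If the level set of such a symbol coincides with $\tau=1-\frac12q(\xi')$ near $e_n$, then \eqref{phase} has no error term. The proof above then applies with $L=\lfloor c_2R\rfloor$, and gives divergence for every $0\le\delta<\sigma(p)$.
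\end{rem}

\end{document}
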